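\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\bar{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{Towers of Rational Function Fields and the Fried--V\"olklein Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fried and V\"olklein conjectured that the absolute Galois group of a countable Hilbertian field is free as soon as it is projective. No global field satisfies this hypothesis. We show that the conjecture nevertheless implies a positive answer to the regular inverse Galois problem over every field of positive characteristic, and hence to the inverse Galois problem over every global function field. The main step is unconditional: for every $q$, we construct a Hilbertian field with projective absolute Galois group which is an increasing union of rational function fields over $\Fq$.
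\end{abstract}

\section{Introduction}

Let $K$ be a field and let $\Gal(K)$ be its absolute Galois group. By an \emph{embedding problem} for $K$, we mean a pair of epimorphisms $\rho:\Gal(K)\to H$ and $\pi:G\to H$ with $G$ finite. A \emph{solution} is an epimorphism $\tilde\rho:\Gal(K)\to G$ with $\pi\tilde\rho=\rho$. All homomorphisms are continuous. If $K$ is countable, a theorem of Iwasawa \cite{iw} says that every embedding problem has a solution if and only if $\Gal(K)$ is the free profinite group $\hat F_\omega$ of countably infinite rank.

In order to state the conjecture of Fried and V\"olklein, we need two properties of $K$. First, $\Gal(K)$ is \emph{projective} if in every embedding problem $\rho$ has a lift to $G$, not necessarily surjective. This is equivalent to the vanishing of $H^2(K,A)$ for all finite Galois modules $A$ of prime exponent \cite[I.3, I.5.9]{se}. Secondly, $K$ is \emph{Hilbertian} if, for every irreducible $f\in K[T,X]$ which is monic and separable in $X$, the polynomial $f(a,X)$ is irreducible for infinitely many $a\in K$. Global fields are Hilbertian, see \cite[Chapters 12, 13]{fj}. The conjecture \cite{fv2}, which we state for all characteristics as in \cite{dd}, is the following.

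\begin{con}[Fried--V\"olklein]\label{fv}
Let $K$ be a countable Hilbertian field. If $\Gal(K)$ is projective, then $\Gal(K)\cong\hat F_\omega$.
\end{con}

The conjecture holds for pseudo algebraically closed fields of characteristic zero by the work of Fried and V\"olklein \cite{fv2}, for all large fields by the work of Pop \cite{po2}, and for function fields of curves over algebraically closed fields by the work of Harbater \cite{ha} and Pop \cite{po1}. For $K=\mathbb{Q}^{ab}$, it is Shafarevich's freeness conjecture.

The \emph{regular inverse Galois problem} over a field $k$ asks whether every finite group is the Galois group of an extension of $k(t)$ which is regular over $k$. The answer is positive over large fields \cite{po2} and over some specially constructed fields which are not large \cite{ko}. A given group is known to be regular over $\Fq$ for all but finitely many $q$, see \cite{fv1}, \cite{po2}, but the problem is open over each individual finite field. We refer to \cite{de} for a recent survey.

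D\`ebes and Deschamps \cite{dd} proposed a conjecture on split embedding problems which implies both Conjecture \ref{fv} and a positive answer to the regular inverse Galois problem. This leaves the question of whether Conjecture \ref{fv} alone has the latter consequence. The difficulty is that $\Gal(\Fq(t))$ is not projective. One can pass to an infinite algebraic extension to which the conjecture applies, but a Galois extension found there descends only to the function field of some curve, possibly of large genus.

We answer the question in positive characteristic by showing that all of these curves can be taken to be lines. For the rest of the paper, fix a power $q$ of a prime $p$ and a separable closure of $\Fq(t)$. A \emph{rational extension} of $E=\Fq(t)$ is a finite separable extension of the form $\Fq(u)$. Given a finite Galois extension $L/E$, we say that an extension of $E$ \emph{avoids} $L$ if it is linearly disjoint from $L\Fb$ over $E$. We will prove:

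\begin{thm}\label{thm_tower}
Let $L/\Fq(t)$ be a finite Galois extension. There is a tower of rational extensions
$$\Fq(t)=K_0\subseteq K_1\subseteq K_2\subseteq\cdots$$
whose union $K$ avoids $L$, is Hilbertian, and has projective absolute Galois group.
\end{thm}

A solution $\tilde\rho$ of an embedding problem for a function field $E/\Fq$ is called \emph{regular} if $\tilde\rho(\Gal(E\Fb))$ contains $\ker\pi$, that is, if it introduces no new constants.

\begin{thm}\label{thm_main}
Assume Conjecture \ref{fv} for algebraic extensions of $\Fq(t)$. Let $(\rho,\pi)$ be an embedding problem for $\Fq(t)$, split or not, and let $L$ be the fixed field of $\ker\rho$. Then $(\rho,\pi)$ has a regular solution over some rational extension of $\Fq(t)$ avoiding $L$.
\end{thm}

As a consequence, we have:

\begin{cor}\label{cor_rigp}
Conjecture \ref{fv} implies a positive answer to the regular inverse Galois problem over every field of positive characteristic. It also implies that every embedding problem for $\Fq$, viewed as a problem for $\Fq(t)$, has a regular solution over $\Fq(t)$.
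\end{cor}

The same field shows that, in characteristic $p$, projectivity does not make the inverse Galois problem for Hilbertian fields any easier.

\begin{cor}\label{cor_equiv}
For every prime $p$, the following are equivalent.
\begin{enumerate}
\item[i.] Every finite group is a Galois group over every countable Hilbertian field of characteristic $p$ with projective absolute Galois group.
\item[ii.] The regular inverse Galois problem has a positive answer over $\F_p$.
\item[iii.] Every finite group is a Galois group over every Hilbertian field of characteristic $p$.
\end{enumerate}
\end{cor}

Theorem \ref{thm_tower} and Corollary \ref{cor_equiv} are unconditional. We do not prove Conjecture \ref{fv} or solve the regular inverse Galois problem, and we do not obtain the implication between them in characteristic zero.

The proof of Theorem \ref{thm_tower} rests on killing any given class in $H^2(\Fq(t),A)$ by a substitution $t=g(u)$. The class is nontrivial at finitely many places, and at each of them it dies in a large enough extension of the residue field. So we need a $g$ for which \emph{every} point above these places has highly divisible degree. For quaternion algebras, this condition arises in the study of conic bundles. It was achieved by Mestre when $q$ is large compared with the total degree of the places, and by Boughattas for all odd $q$ under restrictions on their degrees; see \cite{bo} for both results. The use of Weil's bound followed by a power substitution, again for large $q$, appears in Pollack's work on Hypothesis H \cite{pl}. In a tower, $q$ is fixed and the number of places is unbounded. We get around this by inserting an additive polynomial, which acts on the relevant points like multiplication by constants from much larger finite fields.

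In section 2, we construct the polynomial $g$. In section 3, we remove the remaining global obstruction by duality and prove Theorem \ref{thm_tower}. In section 4, we prove Theorem \ref{thm_main}, its corollaries and a converse.

%--------------------------------------------------------------------

\section{Fibers of Polynomials over Finite Fields}

For $x\in\Fb$, set $\deg x=[\Fq(x):\Fq]$. The \emph{order} of a nonzero $x$ is its multiplicative order. If $\sigma$ denotes the map $u\mapsto u^Q$ for a power $Q$ of $q$, and $\phi=\sum c_jX^j\in\Fq[X]$, then $\phi(\sigma)$ denotes the additive polynomial $\sum c_ju^{Q^j}$. This makes $\Fb$ into an $\Fq[X]$-module, and every subfield containing $\Fq$ is a submodule.

\begin{dfn}
A polynomial $g\in\Fq[u]$ is \emph{admissible} if $g'\neq0$ and $g(x)\in\Fq$ for every root $x$ of $g'$.
\end{dfn}

The polynomials $u^n$ and $u^n-1$ with $p\nmid n$ are admissible, and so is $\phi(\sigma)$ when $\phi(0)\neq0$. By the chain rule, a composition of admissible polynomials is admissible. Our aim in this section is the following proposition.

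\begin{prop}\label{prop_fiber}
Let $B$ be a finite subset of $\Fb\setminus\Fq$ and let $M\geq1$. There is an admissible polynomial $g$ such that $M$ divides $\deg x$ for all $x\in g^{-1}(B)$.
\end{prop}

We need three lemmas. In all of them, $\ell$ is a prime different from $p$. The first one is a standard application of Weil's bound.

\begin{lemma}\label{lemma_weil}
Let $s$ be a positive integer prime to $p$. Let $k$ be a finite extension of $\Fq$ containing $\mu_\ell$ and let $\zeta\in k^*$. If $|k|$ is large enough in terms of $s$ and $\ell$, then there are at least $|k|/(2\ell^s)$ elements $y\in k$ such that $1+\theta y$ is nonzero and has order divisible by $\ell$ for every $\theta\in\Fb$ with $\theta^s=\zeta$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_r$ represent the $s$-th roots of $\zeta$ up to conjugacy over $k$, and put
$$f_i(Y)=N_{k(\theta_i)/k}(1+\theta_iY).$$
These polynomials are irreducible, pairwise coprime and of total degree $s$. Let $\chi$ be a character of $k^*$ of order $\ell$ and let $\omega\in\mathbb{C}$ be a primitive $\ell$-th root of unity. If $0\leq j_i<\ell$ are not all zero, then $\prod f_i^{j_i}$ is not a constant times an $\ell$-th power. Weil's bound \cite[Theorem 5.41]{ln} gives
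$$\Big|\sum_{y\in k}\chi\Big(\prod_i f_i(y)^{j_i}\Big)\Big|\leq s|k|^{1/2}.$$
By orthogonality, the number of $y$ with $\chi(f_i(y))=\omega$ for all $i$ is $\ell^{-r}|k|+O(s|k|^{1/2})$. This is at least $|k|/(2\ell^s)$ for large $|k|$. For such a $y$, the element $1+\theta_iy$ is nonzero and is not an $\ell$-th power in $k(\theta_i)$. So its order, and that of each of its conjugates, is divisible by $\ell$.
\end{proof}

The second lemma is the main point. It lets us use Lemma \ref{lemma_weil} over large fields while keeping all coefficients in $\Fq$.

\begin{lemma}\label{lemma_add}
Let $B\subset\Fb\setminus\Fq$ be a nonempty finite set, stable under $x\mapsto x^q$, with $\mu_\ell\subset\Fq(b)$ for all $b\in B$. Let $Q$ be an even power of $q$ with $B\subset\F_Q$, and let $\sigma(u)=u^Q$. There are a positive integer $N$ prime to $p$, a squarefree polynomial $f\in\Fq[X]$ with $f(0)\neq0$, and a polynomial $\psi\in\Fq[X]$ coprime to $f$, such that for every $\theta\in\Fb$ with $\theta^N\in B$:
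\begin{enumerate}
\item[i.] $f(\sigma)\theta=0$;
\item[ii.] $1+\psi(\sigma)\theta$ is nonzero and has order divisible by $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=Q-1$ and $k_j=(Q^j-1)/s$. Since $s$ is either odd or divisible by $4$, we have
\begin{equation}\label{lte}
v_r(k_j)=v_r(j)\qquad\text{for all $j\geq1$ and all primes $r\mid s$,}
\end{equation}
where $v_r$ is the $r$-adic valuation. We will take $N=s^n$ with $n$ large. Let
$$\Theta=\{\theta:\theta^{N}\in B\}\qquad\text{and}\qquad Z=\{\theta^s:\theta\in\Theta\}=\{\zeta:\zeta^{s^{n-1}}\in B\}.$$
Let $\mathcal E$ be the set of orders of the elements of $Z$, and let $f=\prod_{e\in\mathcal E}\Phi_e$, where $\Phi_e$ is the $e$-th cyclotomic polynomial.

Since $B\subset\F_Q^*\setminus\{1\}$, each $e\in\mathcal E$ divides $s^n$ and does not divide $s^{n-1}$. Hence $e\geq2^n$, and $|\mathcal E|\leq(n+1)^s$. Also, $f$ divides $X^N-1$, so it is squarefree and $f(0)\neq0$. By (\ref{lte}), the order of $Q$ modulo $e$ is $e/\gcd(e,s)$. Therefore every irreducible factor of $\Phi_e$ over $\Fq$ has degree at least $e/s$, and there are at most $s$ such factors. In summary,
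\begin{equation}\label{factors}
\text{$f$ has at most $c_n:=s(n+1)^s$ irreducible factors, each of degree at least $2^n/s$.}
\end{equation}

We first prove (i). Let $\theta\in\Theta$ and let $e$ be the order of $\zeta=\theta^s$. For all $j\geq 0$, we have
\begin{equation}\label{sigma}
\sigma^j\theta=\theta\,\zeta^{k_j}.
\end{equation}
Let $r$ be a prime dividing $e$. By (\ref{lte}), the element $\eta=\zeta^{k_{e/r}}$ has order exactly $r$. It lies in $\F_Q$ because $r\mid s$. So
$$\sum_{i=0}^{r-1}\sigma^{ie/r}\theta=\theta\sum_{i=0}^{r-1}\eta^i=0.$$
Thus $\theta$ is killed by $(X^e-1)/(X^{e/r}-1)$ for every prime $r\mid e$. As $p\nmid e$, the greatest common divisor of these polynomials in $\Fq[X]$ is $\Phi_e$. This proves (i).

Now we choose $\psi=\sum_{j<N}a_jX^j$ uniformly at random among the polynomials of degree less than $N$ over $\Fq$. Since $k_j-k_i=Q^ik_{j-i}$, equation (\ref{lte}) shows that $k_0,\dots,k_{N-1}$ is a complete set of residues modulo $N$. Hence
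$$\psi^\sharp:=\sum_{j<N}a_jX^{k_j}$$
is uniformly distributed in $\Fq[X]/(X^N-1)$. By (\ref{sigma}),
$$\psi(\sigma)\theta=\theta\,\psi^\sharp(\theta^s)\qquad\text{for all }\theta\in\Theta.$$
Let $\zeta_1,\dots,\zeta_c$ represent $Z$ up to conjugacy over $\Fq$. They are roots of distinct irreducible factors of $f$, so $c\leq c_n$. By the Chinese remainder theorem, the values $\psi^\sharp(\zeta_i)$ are independent and uniformly distributed in the fields $\Fq(\zeta_i)$. Each of these fields contains an element of $B$, hence contains $\mu_\ell$, and has at least $q^{2^n/s}$ elements.

So, for large $n$, Lemma \ref{lemma_weil} shows that with probability at least $(2\ell^s)^{-c_n}$, condition (ii) holds for all $\theta$ with $\theta^s\in\{\zeta_1,\dots,\zeta_c\}$. In that case it holds for all $\theta\in\Theta$, because $\psi(\sigma)$ commutes with $x\mapsto x^q$. On the other hand, by (\ref{factors}), the probability that $\psi$ has a common factor with $f$ is at most $c_nq^{-2^n/s}$. Since $c_n$ is a polynomial in $n$, we have
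$$c_nq^{-2^n/s}<(2\ell^s)^{-c_n}$$
for large $n$. Therefore some $\psi$ is coprime to $f$ and satisfies (ii).
\end{proof}

The last lemma will be used to invert $\psi$ modulo $f$ without creating new points of unwanted degree.

\begin{lemma}\label{lemma_dir}
Let $f\in\Fq[X]$ be squarefree with $f(0)\neq0$, let $\psi$ be coprime to $f$, and let $a\geq1$. There is $\phi\in\Fq[X]$ with $\phi(0)\neq0$ and $\phi\psi\equiv1\pmod f$, all of whose roots have order divisible by $\ell^a$.
\end{lemma}

\begin{proof}
Let $k/\Fq$ be a finite extension with $\ell^a\mid|k^*|$, and let $\gamma$ generate $k^*$. The ring $\Fq[X]/(f)$ is a product of finite fields, so the norm map $(k[X]/(f))^*\to(\Fq[X]/(f))^*$ is surjective. Choose a unit $\epsilon$ of norm $\psi^{-1}$. By Dirichlet's theorem for polynomials \cite[Theorem 4.8]{ro}, every invertible residue class modulo $Xf$ contains monic irreducible polynomials of all large degrees. So there is a monic irreducible $\phi_1\in k[X]$ of even degree with $\phi_1\equiv\epsilon\pmod f$ and $\phi_1(0)=\gamma$.

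If $\lambda$ is a root of $\phi_1$, then $\gamma=N_{k(\lambda)/k}(\lambda)$ is a power of $\lambda$. Hence $\ell^a$ divides the order of $\lambda$. The polynomial $\phi=\prod_{\tau\in\Gal(k/\Fq)}\phi_1^\tau$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_fiber}]
We may assume that $B$ is nonempty. For any $g\in\Fq[u]$, the degree of $g(x)$ divides that of $x$. So, if $g_1$ works for $(B,M_1)$, then $g_1^{-1}(B)$ is again disjoint from $\Fq$. If moreover $g_2$ works for $(g_1^{-1}(B),M_2)$, then $g_1\circ g_2$ works for $(B,\mathrm{lcm}(M_1,M_2))$. It therefore suffices to treat $M=\ell^a$ with $\ell$ prime and $a\geq1$. We argue by induction on $\ell$, so we may use the proposition for all $M$ whose prime factors are less than $\ell$.

{\it Case $1$}: $\ell=p$. Choose a power $Q$ of $q$ with $B\subset\F_Q$, let $\sigma(u)=u^Q$, and let $g$ be the additive polynomial $(\sigma-1)^{p^a-1}$. If $g(x)\in B$, then $g(x)$ is nonzero and killed by $\sigma-1$. So the annihilator of $x$ in $\Fq[X]$ is generated by $(X-1)^{p^a}$. It contains $X^{\deg x}-1$, and hence $p^a\mid\deg x$.

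{\it Case $2$}: $\ell\neq p$. Using the proposition for $M=\ell-1$, we may assume that $\mu_\ell\subset\Fq(b)$ for all $b\in B$. We may also add to $B$ all conjugates of its elements. Take $\sigma,N,f,\psi$ as in Lemma \ref{lemma_add} and $\phi$ as in Lemma \ref{lemma_dir}. The set
$$F=\{x\in\Fb:\ell^a\nmid\deg x\}$$
is a subfield of $\Fb$. It contains only finitely many roots of unity of $\ell$-power order; let $D$ be their number. Then $x^D$ has order prime to $\ell$ for all $x\in F^*$. Define
$$g(u)=\big(\phi(\sigma)(u^D-1)\big)^N.$$
This is a composition of three admissible polynomials. We claim that no $x\in F$ has $g(x)\in B$.

Suppose that there is such an $x$. Put $w=x^D-1$ and $\theta=\phi(\sigma)w$. Both lie in $F$, and $\theta^N\in B$. Since $f(\sigma)\theta=0$ and $\phi\psi\equiv1\pmod f$, the element
$$z=w-\psi(\sigma)\theta\in F$$
is killed by $\phi$. It is also killed by $X^{\deg z}-1$. These two polynomials are coprime, because $\ell^a\nmid\deg z$ while all roots of $\phi$ have order divisible by $\ell^a$. So $z=0$, that is,
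$$x^D=1+\psi(\sigma)\theta.$$
By Lemma \ref{lemma_add}, the right hand side is nonzero and has order divisible by $\ell$. This contradicts the choice of $D$.
\end{proof}

%--------------------------------------------------------------------

\section{Towers of Rational Function Fields}

In this section, $E$ denotes a rational function field in one variable over $\Fq$, and $L/E$ a finite Galois extension. First, we will kill a single cohomology class. Then we will repeat the process to prove Theorem \ref{thm_tower}.

\begin{prop}\label{prop_kill}
Let $A$ be a finite $\Gal(E)$-module of prime exponent $\ell$ and let $\alpha\in H^2(E,A)$. There is a rational extension $E'/E$ avoiding $L$ such that $\alpha$ restricts to zero in $H^2(E',A)$.
\end{prop}

Note that avoidance is transitive: if $E'/E$ avoids $L$ and $E''/E'$ avoids $LE'$, then $E''/E$ avoids $L$. We will check it with the following criterion.

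\begin{lemma}\label{lemma_avoid}
A rational extension $E'/E$ avoids $L$ if $[E':E]$ is prime to $[L:E]$, or if no place of $E$ ramifies in both $E'$ and $L$.
\end{lemma}

\begin{proof}
As $L\Fb/E$ is Galois, it suffices to show that $E_0=E'\cap L\Fb$ equals $E$. The constant field of $E_0$ is $\Fq$. So $[E_0:E]=[E_0\Fb:E\Fb]$ divides both $[E':E]$ and $[L:E]$, which settles the first case. In the second case, $E_0/E$ is unramified everywhere, and hence trivial by the Riemann--Hurwitz formula.
\end{proof}

Proposition \ref{prop_fiber} does not allow rational points in $B$. The next lemma moves the ramification away from them.

\begin{lemma}\label{lemma_prep}
There is a rational extension $E'/E$ avoiding $L$ such that $LE'/E'$ is unramified at all places of degree one.
\end{lemma}

\begin{proof}
Write $E=\Fq(t)$ and embed its separable closure in that of $\hat E=\Fq((t))$. Let $\hat E^{nr}$ be the maximal unramified extension of $\hat E$. A lift of Frobenius to $\Gal(L\hat E^{nr}/\hat E)$ topologically generates a complement to the finite inertia subgroup. Its fixed field $\hat E_1$ is a finite, separable and totally ramified extension of $\hat E$, and $L\hat E_1/\hat E_1$ is unramified.

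Write $\hat E_1=\Fq((\varpi))$ and $t=h(\varpi)$, where $h$ is a power series with $h'\neq0$. Let $g\in\Fq[X]$ agree with $h$ to high order and have prime degree greater than $p$ and $[L:E]$. By Hensel's lemma, $g(u)=t$ has a solution $u\in\hat E_1$ so close to $\varpi$ that it is a uniformizer. Then $E_1=\Fq(u)$ is a rational extension of $E$ whose completion at $u=0$ is $\hat E_1$. So $LE_1/E_1$ is unramified at $u=0$. By Lemma \ref{lemma_avoid}, $E_1$ avoids $L$.

Now let $E'=\Fq(v)$, where
$$1/u=v+(v^q-v)^{-p}.$$
The right hand side has derivative $1$ and has a pole at every point of $\mathbb{P}^1(\Fq)$. So $E'/E_1$ is separable and ramified only over $u=0$, and all places of degree one of $E'$ lie over $u=0$. They are therefore unramified in $LE'$. By Lemma \ref{lemma_avoid}, $E'$ avoids $LE_1$.
\end{proof}

It remains to deal with classes which are trivial at every place. For this we recall duality for curves over finite fields, see \cite[II.2, II.3]{mi}. Let $U$ be a nonempty affine open subset of $\mathbb{P}^1_{\Fq}$ with function field $E$. Let $\ell\neq p$, let $A$ be a locally constant sheaf of finite dimensional $\F_\ell$-vector spaces on $U$, and put $A^\vee=\mathrm{Hom}(A,\mu_\ell)$. Then the sequence
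\begin{equation}\label{exact}
H^2_c(U,A)\longrightarrow H^2(U,A)\longrightarrow\bigoplus_{v\notin U}H^2(E_v,A)
\end{equation}
is exact, and cup product is a perfect pairing of finite groups
\begin{equation}\label{dual}
H^i(U,A)\times H^{3-i}_c(U,A^\vee)\longrightarrow H^3_c(U,\mu_\ell)\cong\Z/\ell.
\end{equation}
The last isomorphism comes from $H^3_c(U,\mu_\ell)=H^1(\Fq,H^2_c(U_{\Fb},\mu_\ell))$. In particular, pullback along a finite map of degree $d$ between two such curves acts on $H^3_c$ as multiplication by $d$.

\begin{lemma}\label{lemma_sha}
Let $\ell\neq p$ and suppose that $\mu_\ell\subset L$. Let $A$ be a finite module over $\Delta=\Gal(L/E)$ of exponent $\ell$. Let $\alpha\in H^2(E,A)$ be inflated from $\Delta$ and trivial at every place of $E$. Then $\alpha$ restricts to zero over any rational extension $E'/E$ of degree $\ell$ avoiding $L$.
\end{lemma}

\begin{proof}
Choose $U$ as above such that $L/E$ is unramified over $U$. Inflating from $\Delta$, we regard $\alpha$ as a class in $H^2(U,A)$. By (\ref{exact}), it is the image of some $\beta\in H^2_c(U,A)$. Let $h:U'\to U$ be the normalization of $U$ in $E'$. Since $E'$ avoids $L$, the map $\pi_1(U')\to\Delta$ is surjective. Its kernel $\Pi$ acts trivially on $A^\vee$.

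Suppose that $\xi\in H^1(U',A^\vee)$ is not inflated from $\Delta$. Then its restriction to $\Pi$ is a nonzero homomorphism. By Chebotarev's theorem, some closed point of $U'$ has a Frobenius element in $\Pi$ on which this homomorphism does not vanish. The restriction of $\xi$ to this point is nonzero. Choose one such point for each of the finitely many $\xi$, and let $V\subseteq U'$ be their complement.

Let $y\in H^1_c(V,A^\vee)$, and let $y'$ be its image under
$$H^1_c(V,A^\vee)\longrightarrow H^1_c(U',A^\vee)\longrightarrow H^1(U',A^\vee).$$
The class $y'$ restricts to zero at each point of $U'\setminus V$, so it is inflated from $\Delta$. Hence $y'=h^*x$ for some $x\in H^1(U,A^\vee)$. In $H^3_c(V,\mu_\ell)=H^3_c(U',\mu_\ell)$, we get
$$(h^*\alpha)|_V\cup y=h^*\beta\cup y'=h^*(\beta\cup x)=0,$$
because $h$ has degree $\ell$. This holds for all $y$, so $(h^*\alpha)|_V=0$ by (\ref{dual}).
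\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_kill}]
If $\ell=p$, then $H^2(E,A)=0$ by \cite[II.2.2]{se}. So let $\ell\neq p$. Enlarging $L$, we may assume that $\mu_\ell\subset L$, that $\Gal(L)$ acts trivially on $A$, and that $\alpha$ is inflated from $\Gal(L/E)$. These properties persist when $(E,L)$ is replaced by $(E',LE')$ with $E'$ avoiding $L$. By Lemma \ref{lemma_prep}, we may therefore assume that the set $S$ of places of $E=\Fq(t)$ which ramify in $L$ contains no place of degree one.

If $v\notin S$, then the local class $\alpha_v$ is inflated from $H^2(\hat\Z,A)=0$. If $v\in S$, then $\alpha_v$ dies over the maximal unramified extension of $E_v$, which has cohomological dimension one \cite[II.3.3]{se}. So it dies over the unramified extension of some finite degree $d_v$.

Let $B\subset\Fb\setminus\Fq$ be the set of geometric points of $S$, and let $M=\prod_{v\in S}d_v\deg v$. Take $g$ as in Proposition \ref{prop_fiber}, and let $E_1=\Fq(u)$ with $t=g(u)$. As $g$ is admissible, $E_1/E$ is separable and ramified only over places of degree one. So it avoids $L$ by Lemma \ref{lemma_avoid}. Each place of $E_1$ above $v\in S$ has relative residue degree divisible by $d_v$. Hence the restriction of $\alpha$ to $E_1$ is trivial at every place.

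Finally, let $E'=\Fq(u^{1/\ell})$. The places $u=0$ and $u=\infty$ lie over places of degree one of $E$, so they are unramified in $LE_1$. Thus $E'/E_1$ avoids $LE_1$, and Lemma \ref{lemma_sha} shows that $\alpha$ dies over $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tower}]
We construct the fields $K_i$ together with finite Galois extensions $L_i/K_i$, starting from $L_0=L$, in such a way that
\begin{equation}\label{chain}
K_{i+1}/K_i\text{ avoids }L_i\qquad\text{and}\qquad L_iK_{i+1}\subseteq L_{i+1}.
\end{equation}
By a \emph{task} over $K_j$, we mean either a class $\alpha\in H^2(K_j,A)$, with $A$ a finite module of prime exponent, or a polynomial $f\in K_j[T,X]$ which is monic and separable in $X$. There are countably many tasks over $K_j$, and we number them as soon as $K_j$ is constructed. Fix a sequence of pairs $(j_i,m_i)$ with $j_i\leq i$, in which every pair of nonnegative integers occurs infinitely often. At step $i$, we treat task number $m_i$ over $K_{j_i}$.

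If the task is a class $\alpha$, Proposition \ref{prop_kill} gives a rational extension $K_{i+1}/K_i$ which avoids $L_i$ and kills $\alpha$. We put $L_{i+1}=L_iK_{i+1}$.

If the task is a polynomial $f$, we put $K_{i+1}=K_i$. If $f$ is not irreducible over $K_i$, we put $L_{i+1}=L_i$. Otherwise, since $K_i$ is Hilbertian, we can choose $a\in K_i$, different from all the values chosen before, such that $f(a,X)$ is irreducible and separable over $K_i$. We let $L_{i+1}$ be the compositum of $L_i$ with its splitting field.

Let $K=\bigcup K_i$. By (\ref{chain}) and transitivity, $K/K_i$ avoids $L_i$ for every $i$. In particular, $K$ avoids $L$, and each polynomial $f(a,X)$ chosen above stays irreducible over $K$. An irreducible $f\in K[T,X]$ which is monic and separable in $X$ is a task over some $K_j$. It is irreducible over all $K_i$ with $i\geq j$ and is treated infinitely often. Hence $K$ is Hilbertian.

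Every finite $\Gal(K)$-module $A$ of prime exponent comes from a $\Gal(K_j)$-module for some $j$, and $H^2(K,A)=\varinjlim_{i\geq j}H^2(K_i,A)$. Every class in this direct system is killed at some step. So $H^2(K,A)=0$, and $\Gal(K)$ is projective.
\end{proof}

%--------------------------------------------------------------------

\section{The Fried--V\"olklein Conjecture}

In this section, we apply the conjecture to the fields of Theorem \ref{thm_tower}. A solution over such a field may enlarge the constant field. We deal with this by the usual device of asking for many independent solutions at once.

Given $\pi:G\to H$ with kernel $N$, let $G^{(m)}$ be the fiber product of $m$ copies of $G$ over $H$. Let $\pi^{(m)}:G^{(m)}\to H$ be the natural map, whose kernel is $N^m$.

\begin{lemma}\label{lemma_desc}
Let $(\rho,\pi)$ be an embedding problem for $\Fq(t)$ and let $L$ be the fixed field of $\ker\rho$. Let $K=\bigcup K_i$ be the union of a tower of rational extensions avoiding $L$, and let $m>|N|$. If $(\rho|_{\Gal(K)},\pi^{(m)})$ has a solution over $K$, then $(\rho,\pi)$ has a regular solution over some $K_i$.
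\end{lemma}

\begin{proof}
Since $\Gal(K)=\bigcap\Gal(K_i)$, the solution extends, for large $i$, to an epimorphism $\Gal(K_i)\to G^{(m)}$ lifting $\rho|_{\Gal(K_i)}$. Its $m$ coordinates are solutions of $(\rho,\pi)$ over $K_i$.

Let $\Gamma$ be the image of $\Gal(K_i\Fb)$ in $G^{(m)}$. It is normal with cyclic quotient. Let $N_j$ be the intersection of $N$ with the $j$-th projection of $\Gamma$; this is a normal subgroup of $G$. We have $\Gamma\cap N^m\subseteq\prod N_j$. So $\prod_jN/N_j$ is a quotient of the cyclic group $N^m/(\Gamma\cap N^m)$. Therefore the $m$ integers $|N/N_j|$ are pairwise coprime divisors of $|N|$. As $m>|N|$, one of them equals $1$, and the corresponding solution is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $K$ be the field given by Theorem \ref{thm_tower} for $L$. It is countable and Hilbertian, and $\Gal(K)$ is projective. So Conjecture \ref{fv} gives $\Gal(K)\cong\hat F_\omega$. Since $K$ avoids $L$, the restriction of $\rho$ to $\Gal(K)$ is surjective. Hence $(\rho|_{\Gal(K)},\pi^{(m)})$ has a solution for every $m$, and Lemma \ref{lemma_desc} applies.
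\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rigp}]
An embedding problem for $\Fq$ defines one for $\Fq(t)$ through the map $\Gal(\Fq(t))\to\Gal(\Fq)$. By Theorem \ref{thm_main}, it has a regular solution over some $\Fq(u)$. The problem over $\Fq(u)$ is the original one with $t$ renamed $u$, which proves the second statement.

Taking $H=1$ and $q=p$, we get, for each finite group $G$, a Galois extension of $\F_p(t)$ with group $G$ which is regular over $\F_p$. Extending constants gives such an extension over any field of characteristic $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_equiv}]
Assume (i), and let $K$ be the field given by Theorem \ref{thm_tower} for $q=p$ and $L=\F_p(t)$. For any finite group $G$, all powers $G^m$ are Galois groups over $K$. Lemma \ref{lemma_desc} with $H=1$ gives (ii). Statement (iii) follows from (ii) by extending constants and specializing $t$, and (i) is a special case of (iii).
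\end{proof}

The proof of Theorem \ref{thm_main} uses the conjecture only for one tower for each $L$. The following converse shows that this much is also necessary.

\begin{cor}
The conclusion of Theorem \ref{thm_main} holds for all embedding problems for $\Fq(t)$ if and only if, for every $L$, the field $K$ in Theorem \ref{thm_tower} can be chosen with $\Gal(K)\cong\hat F_\omega$.
\end{cor}

\begin{proof}
The ``if'' part is Lemma \ref{lemma_desc}. For the other direction, we add the embedding problems for $K_j$ to the list of tasks in the proof of Theorem \ref{thm_tower}. Suppose that $(\rho,\pi)$ is the task at step $i$. If $\rho$ is no longer surjective on $\Gal(K_i)$, we change nothing. Otherwise, let $L'/K_i$ be the compositum of $L_i$ with the fixed field of $\ker\rho$, and consider the embedding problem
$$G\times_H\Gal(L'/K_i)\longrightarrow\Gal(L'/K_i)$$
for $K_i$. By assumption, it has a solution over a rational extension $K_{i+1}/K_i$ avoiding $L'$. We let $L_{i+1}$ be the fixed field of the kernel of this solution, so that (\ref{chain}) holds.

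Since $K$ avoids $L_{i+1}$, the solution stays surjective on $\Gal(K)$, and its projection to $G$ solves $(\rho,\pi)$ over $K$. Every embedding problem for $K$ comes from some $K_j$, and so has a solution. By Iwasawa's theorem, $\Gal(K)\cong\hat F_\omega$.
\end{proof}

We close by noting that Pop's theorem \cite{po2} does not apply to these fields. By L\"uroth's theorem, an elliptic curve over $\Fq$ has no $K$-points other than its finitely many $\Fq$-points, so $K$ is not large. By Corollary \ref{cor_rigp}, any proof of Conjecture \ref{fv} in full will also realize every finite group regularly over every finite field.

\end{document}
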